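\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\tilde{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Des}{\operatorname{Des}}

\begin{document}

\title[Blocks Adjacent to Rouquier Blocks]
{Graded Decomposition Numbers of Symmetric Groups \\ and Blocks Adjacent to Rouquier Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using multiplication operators on truncated polynomial rings, we compute the graded adjustment matrices of the blocks of symmetric groups and Hecke algebras that are adjacent to Rouquier blocks. The weight $w$, the quantum characteristic $e$ and the characteristic $p$ are arbitrary. As for Rouquier blocks, the answer is expressed through the irreducible modules of Schur algebras of degree at most $w$. For $w\ge 2p>0$, the lowest power of $q$ in the graded decomposition matrix of such a block is $q^{2p-1-w}$. Hence graded decomposition numbers of symmetric groups have terms of arbitrarily negative degree in every positive characteristic. We also show that, in characteristic $2$, the irreducible module $D^{(w+1,w-1,w-2,\ldots,1)}$ has a non-split self-extension if and only if $4\nmid w$.
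\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be a field of characteristic $p$, and let $e\ge 2$. Brundan and Kleshchev \cite{BK09a} identified the level one cyclotomic Khovanov-Lauda-Rouquier algebras of type $A^{(1)}_{e-1}$ with the blocks of symmetric groups when $e=p$, and with the blocks of Hecke algebras at a primitive $e$th root of unity when $\kk$ contains one. The decomposition numbers of these blocks are thereby refined to Laurent polynomials $d_{\lambda\mu}(q)$. In characteristic zero they are the coefficients of a canonical basis, and in particular they are polynomials in $q$ \cite{BK09b}. In characteristic $p$, the graded decomposition matrix is the product of the characteristic zero matrix and the {\it graded adjustment matrix}. It was asked whether the entries of the latter are always constant, or equivalently, whether $d_{\lambda\mu}(q)$ is always a polynomial (see \cite{K10, Ev14}).

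In \cite{Ev14}, Evseev answered this question in the negative for $e=p=2$. His argument rests on a parity property that is special to $e=2$. Negative degrees also arise from the non-perverse parity sheaves of Libedinsky and Williamson \cite{LW17} and McNamara \cite{McN}. However, the passage from parity sheaves to Specht modules in \cite{BCH23} requires $e$ to exceed the rank of the flag variety, which is a severe restriction when $e=p$. To our knowledge, the question has remained open for symmetric groups in a prescribed odd characteristic, for instance $p=3$.

Complete adjustment matrices are known for few blocks. For small weights, see \cite{Fa05, FT06}; for recent results on individual columns of decomposition matrices, see \cite{HT26}. In arbitrary weight, the well understood blocks are the {\it Rouquier blocks}. Their decomposition numbers were found in characteristic zero by Chuang and Tan \cite{CT02} and by Leclerc and Miyachi \cite{LM02}. Their adjustment matrices are built from the decomposition matrices of Schur algebras \cite{JLM06, Tu09, EK18}, and have constant entries.

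In this paper, we compute the graded adjustment matrices of the blocks $H_\pi$ $(\pi\in\mathfrak S_e)$ of weight $w$ obtained from the smallest Rouquier block by permuting the runners of the abacus. We label their irreducible modules by means of the crystal and the Morita equivalence of Evseev and Kleshchev \cite{EK18}. With these labels, the adjustment matrix of $H_\pi$ differs from that of the Rouquier block in at most $e-1$ rows. The new rows are given by the kernels of multiplication by $c_1+\cdots+c_n$ on the rings
$$\kk[c_1,\ldots,c_n]/(c_1^{\mu_1+1},\ldots,c_n^{\mu_n+1}).$$
It follows that, for $\pi\ne 1$ and $p>0$, negative powers of $q$ occur exactly when $w\ge 2p$, and that the lowest one is then $q^{2p-1-w}$. This settles the question above for every $e$ and every prime $p$. The proof combines the pairs of blocks introduced by Scopes \cite{Sc91} with the $\mathfrak{sl}_2$-theory of Chuang and Rouquier \cite{CR08}.

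The same operators control self-extensions. For $e\ge3$, irreducible modules have none: this is the Kleshchev-Martin conjecture, proved recently by Boehmler and Marczinzik for symmetric groups and extended by Brundan, Savage and Webster (see \cite{BSW26}). For $e=p=2$, we exhibit a family of irreducible modules for which the answer depends on $w$ modulo $4$. We do not determine self-extensions in characteristic $2$ in general.

Section \ref{Sec: Jordan} contains the linear algebra that we need. In Section \ref{Sec: KLR}, we recall the representation theory of cyclotomic Khovanov-Lauda-Rouquier algebras, and describe the exceptional irreducible module of a Scopes pair. In Section \ref{Sec: Rouquier}, we introduce the blocks $H_\pi$ and identify the exceptional modules of the Rouquier block. The main results, Theorem \ref{Thm: main} and Theorem \ref{Thm: negative}, are proved in Section \ref{Sec: main}. Section \ref{Sec: ext} treats self-extensions.

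\section{Divided powers and Jordan blocks} \label{Sec: Jordan}

Let $V$ be a $\kk$-vector space with basis $v_1,\ldots,v_n$. For a partition $\lambda$, let $\Delta(\lambda)$ and $L(\lambda)$ be the Weyl module and the irreducible module of highest weight $\lambda$ for the algebraic group $GL(V)$. For $0\le b\le m\le n$, set
$$M^{m,b}:=\Gamma^{m-b}V\otimes S^bV,\qquad M^m:=\bigoplus_{b=0}^m M^{m,b},$$
where $\Gamma$ and $S$ denote divided and symmetric powers. We place $M^{m,b}$ in degree $2b$. Define a $GL(V)$-homomorphism $\omega: M^{m,b-1}\to M^{m,b}$ by
$$\omega\big(v_1^{(a_1)}\cdots v_n^{(a_n)}\otimes f\big):=\sum_{r:\,a_r>0} v_1^{(a_1)}\cdots v_r^{(a_r-1)}\cdots v_n^{(a_n)}\otimes v_rf .$$
For $\mu\in\Z_{\ge0}^n$ with $|\mu|=m$, the map $v^{(\mu-a)}\otimes v^a\mapsto c^a$ identifies the $\mu$-weight space of $M^m$ with
$$A_\mu:=\kk[c_1,\ldots,c_n]/(c_1^{\mu_1+1},\ldots,c_n^{\mu_n+1}).$$
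Under this identification, $\omega$ is multiplication by $c_1+\cdots+c_n$, and we denote this element by $\omega$ as well. Let $A_{\mu,b}$ be the span of the $c^a$ with $|a|=b$. For $1\le b\le (m+1)/2$,  define
$$Y^{m,b}:=\ker\big(\omega: M^{m,b-1}\to M^{m,b}\big),\qquad Y^{m,m+1-b}:=Y^{m,b}.$$
The relation of these modules to line bundles on the incidence variety, and the computation of their characters, are studied in \cite{KMRR}. We give direct proofs of the facts that we use.

If $p>0$, write $m=u(p-1)+r$ with $0\le r<p-1$, and set $\theta(m):=((p-1)^u,r)$. It is well known that $L(\theta(m))$ is the degree $m$ component of $\kk[v_1,\ldots,v_n]/(v_1^p,\ldots,v_n^p)$.

\begin{Lem} \label{Lem: kernel}
Let $1\le b\le (m+1)/2$.
\begin{enumerate}
\item If $p=0$ or $b<p$, then $Y^{m,b}=0$.
\item If $b=p$, then $Y^{m,b}\cong L(\theta(m))$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $f\in A_{\mu,b-1}$ satisfy $\omega f=0$. Define an operator $\partial$ on $A_\mu$ by
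$$\partial(c^a):=\sum_{r:\,a_r>0} a_r(\mu_r+1-a_r)\,c^a/c_r .$$
Then $(\partial\omega-\omega\partial)c^a=(m-2|a|)c^a$.

Suppose first that $m=2b-1$. Induction on $t$ gives $\omega\partial^tf=-t^2\partial^{t-1}f$, and hence
$$\omega^t\partial^tf=(-1)^t(t!)^2f .$$
In case (1), take $t=b$. Since $\partial^bf=0$, we get $f=0$. In case (2), take $t=p-1$. Since $\partial^{p-1}f$ is a scalar, $f$ is a scalar multiple of $\omega^{p-1}$.

Now let $m\ge 2b-1$. Any two basis monomials of $A_{\mu,b-1}$ remain nonzero in a common quotient ring $A_\nu$ with $|\nu|=2b-1$, and the previous paragraph applies to the image of $f$ in $A_\nu$. This proves (1). In case (2), every basis monomial of $A_{\mu,p-1}$ has a nonzero coefficient in $\omega^{p-1}$, so $f$ is again a multiple of $\omega^{p-1}\neq0$. Finally, $\omega^p=\sum_r c_r^p$ vanishes in $A_\mu$ if and only if $\mu_r<p$ for all $r$. Thus $Y^{m,p}$ has the character of $L(\theta(m))$.
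\end{proof}

Multiplication gives a perfect pairing $A_{\mu,b}\times A_{\mu,m-b}\to A_{\mu,m}\cong\kk$, for which $\omega$ is self-adjoint. Hence the maps $\omega$ with targets $A_{\mu,b}$ and $A_{\mu,m+1-b}$ have equal ranks. We indicate the ground field by a subscript, and write $\ch_q$ for the graded character. Lemma \ref{Lem: kernel} (1), applied over $\Q$, yields
\begin{equation} \label{Eq: excess}
\ch_q\big(M^m_\kk/\omega M^m_\kk\big)-\ch_q\big(M^m_\Q/\omega M^m_\Q\big)=\sum_{b=1}^m q^{2b}\ch Y^{m,b}.
\end{equation}

The next lemma is needed only in Section \ref{Sec: ext}. Its proof is the standard recursion for tensor products of Jordan blocks (cf.\ \cite{Re79}).

\begin{Lem} \label{Lem: size one}
Let $p=2$. Then $\omega$ has a Jordan block of size $1$ on $M^m$ if and only if $4\mid m$.
\end{Lem}

\begin{proof}
Let $J_a:=\kk[t]/(t^a)$, viewed as a module over the Hopf algebra $\kk[t]$ with $t$ primitive. Then $A_\mu\cong J_{\mu_1+1}\otimes\cdots\otimes J_{\mu_n+1}$, with $t$ acting as $\omega$. We claim that, if $J_s$ is a summand of $J_{a_1}\otimes\cdots\otimes J_{a_n}$ and $s$ is odd, then
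$$s\equiv a_1\cdots a_n \pmod 4 .$$

We argue by induction on $\sum_r a_r$. We may assume that $a_1>1$ is the largest of the $a_r$. Let $N$ be the least power of $2$ with $N\ge a_1$, and set $W:=J_{a_2}\otimes\cdots\otimes J_{a_n}$. Since $\kk[t]/(t^N)$ is a Hopf algebra, $J_N\otimes W$ is free over it. This settles the case $a_1=N$. If $a_1<N$, then $4\mid N$ and $N-a_1<a_1$. By the exact sequence
$$0\to J_{a_1}\otimes W\to J_N\otimes W\to J_{N-a_1}\otimes W\to 0,$$
the module $J_{N-s}$ is a summand of $J_{N-a_1}\otimes W$. The claim follows from the induction hypothesis.

If $J_1$ is a summand of $A_\mu$, then the claim shows that all $\mu_r$ are even and that $1\equiv\prod_r(\mu_r+1)\equiv 1+m \pmod 4$. Conversely, the exact sequence with $a_1=3$ and $W=J_3$ shows that $J_1$ is a summand of $J_3\otimes J_3$. If $4\mid m$, it is therefore a summand of $A_\mu$ for $\mu=(2^{m/2})$.
\end{proof}

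\section{Cyclotomic Khovanov-Lauda-Rouquier algebras and Scopes pairs} \label{Sec: KLR}

We collect the standard facts that we need from \cite{BK09b, KK12, Ma15}; see also \cite{EM24} for arbitrary ground fields. Let $\alpha_i$ $(i\in\Z/e\Z)$ be the simple roots of type $A^{(1)}_{e-1}$. For a sum $\beta$ of simple roots, let $H_\beta:=R^{\Lambda_0}_\beta$ be the cyclotomic Khovanov-Lauda-Rouquier algebra, which is defined over $\Z$. It is nonzero if and only if its {\it weight} $(\Lambda_0,\beta)-(\beta,\beta)/2$ is non-negative. In that case it is a block, corresponding to the partitions of this $e$-weight with a fixed $e$-core. A block of weight zero is a matrix algebra.

Let $q$ denote the upward grading shift. The graded Specht modules are denoted by $S^\lambda$, and the self-dual irreducible modules by $D^\mu_\kk$, where $\mu$ is $e$-restricted. Reduction modulo $p$ identifies the graded Grothendieck groups over $\Q$ and over $\kk$, and it preserves the classes $[S^\lambda]$. Write
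$$[S^\lambda]=\sum_\mu d^\kk_{\lambda\mu}(q)[D^\mu_\kk],\qquad [D^\lambda_\Q]=\sum_\mu a_{\lambda\mu}(q)[D^\mu_\kk].$$
The graded adjustment matrix $(a_{\lambda\mu}(q))$ is unitriangular. Its entries belong to $\Z_{\ge0}[q,q^{-1}]$ and are invariant under $q\mapsto q^{-1}$. Moreover,
\begin{equation} \label{Eq: factorization}
d^\kk_{\lambda\mu}(q)=\sum_\nu d^\Q_{\lambda\nu}(q)\,a_{\nu\mu}(q),\qquad d^\Q_{\lambda\nu}(q)\in\delta_{\lambda\nu}+q\Z_{\ge0}[q].
\end{equation}

Let $E_i$ and $F_i$ be the $i$-restriction and $i$-induction functors. Their divided powers $E_i^{(r)}$ and $F_i^{(r)}$ are exact and biadjoint up to shift, so they preserve projectivity. Their action on Grothendieck groups does not depend on the field. We normalize $E_i^{(r)}$ so that it commutes with duality.

The ring $\Sym_r$ of symmetric polynomials in the dots acts on $E_i^{(r)}$. Let $\mathsf e_t$ and $\mathsf h_t$ be the elementary and complete symmetric polynomials, which have degree $2t$. Since the nilHecke algebra is a matrix algebra over $\Sym_r$, we have
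\begin{equation} \label{Eq: nilHecke}
E_i^{(r-1)}E_i\;\cong\; q^{1-r}\,\frac{\Sym_r[x]}{\big(\sum_{t=0}^r(-1)^t\mathsf e_t\,x^{r-t}\big)}\otimes_{\Sym_r}E_i^{(r)},
\end{equation}
where $x$ acts on the left-hand side as the dot on $E_i$.

For an irreducible module $D$, set $\varepsilon_i(D):=\max\{r\mid E_i^rD\ne0\}$ and $\varphi_i(D):=\max\{r\mid F_i^rD\ne0\}$. The self-dual irreducible modules form the crystal $B(\Lambda_0)$, and its description in terms of partitions does not depend on the field. If $\mu$ has no addable $i$-node, then the Kashiwara operator $\e_i^{\,r}$ removes the $r$ highest removable $i$-nodes of $\mu$.

\begin{Prop}[{\cite[Proposition 5.20]{CR08}}] \label{Prop: CR}
Let $D$ be a self-dual irreducible module, and let $1\le r\le\varepsilon:=\varepsilon_i(D)$.
\begin{enumerate}
\item The head and the socle of $E_i^{(r)}D$ are shifts of $\e_i^{\,r}D$, and
$$\End(E_i^{(r)}D)=\Sym_r/(\mathsf h_t\mid t>\varepsilon-r).$$
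\item $E_i^{(\varepsilon)}D\cong\e_i^{\,\varepsilon}D$. If $\varphi_i(D)=0$, then $F_i^{(\varepsilon)}E_i^{(\varepsilon)}D$ is a shift of $D$.
\end{enumerate}
\end{Prop}

Suppose that $H_\beta$ has weight $w\ge2$ and that $\kappa:=-(\Lambda_0-\beta,\alpha_i)\ge w-1$. The blocks $H_\beta$ and $H_{\beta-\kappa\alpha_i}$ form a {\it $[w:\kappa]$-pair} in the sense of Scopes. Set $\Theta:=E_i^{(\kappa)}$. Every irreducible $H_\beta$-module $D$ satisfies $\varepsilon_i(D)=\kappa+\varphi_i(D)$. Thus $\Theta D\neq 0$, and $\e_i^{\,\kappa}$ is a bijection between the irreducible modules of the two blocks. We call $D$ {\it exceptional} if $\varphi_i(D)>0$. By Proposition \ref{Prop: CR} (2),
\begin{equation} \label{Eq: nonexceptional}
\Theta D\cong\e_i^{\,\kappa}D\qquad\text{if $D$ is not exceptional.}
\end{equation}

The weight of $H_{\beta+\alpha_i}$ is $w-\kappa-1$. Hence there is no exceptional module when $\kappa\ge w$. When $\kappa=w-1$, the block $H_{\beta+\alpha_i}$ has a unique irreducible module $C$. It is a projective Specht module with $\varphi_i(C)=0$ and $\varepsilon_i(C)=w+1$. In this case $\e_iC$ is the only exceptional module.

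\begin{Lem} \label{Lem: exceptional}
Let $\kappa=w-1$, and set
$$D:=\e_iC,\qquad D':=\e_i^{\,w}C,\qquad P:=q^wE_iC,\qquad P':=q^wE_i^{(w)}C .$$
\begin{enumerate}
\item $P$ and $P'$ are the projective covers of $D$ and $D'$. We have $\End(P)=\kk[x]/(x^{w+1})$ and $\End(P')=\kk[y]/(y^{w+1})$, where $x$ and $y$ have degree $2$. Moreover, $y^wP'=\soc P'\cong q^{2w}D'$.
\item Let $g:=\sum_{t=0}^w(-y)^tx^{w-t}$. Then $\Theta P\cong q^{1-w}P'[x]/gP'[x]$, compatibly with the action of $x$.
\item $[D']=q^{-2w}[P']-q^{-w-1}[\Theta(P/xP)]$.
\end{enumerate}
\end{Lem}

\begin{proof}
The modules $P$ and $P'$ are projective, and they have irreducible heads and socles by Proposition \ref{Prop: CR} (1). The same result gives $\End(P)$, and shows that $\End(P')=\Sym_w/(\mathsf h_t\mid t\ge2)$. Set $y:=\mathsf h_1$. Since $\sum_t(-1)^t\mathsf e_tu^t$ is the inverse of $\sum_t\mathsf h_tu^t$, the defining relations of this quotient are equivalent to $\mathsf e_t=y^t$ $(t\le w)$ and $y^{w+1}=0$.

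The module $E_i^{(w)}C$ is self-dual, so its head and socle are $q^{-s}D'$ and $q^sD'$ for some $s$. The endomorphism which maps the head onto the socle has degree $2s$ and is annihilated by $y$. It is therefore a nonzero multiple of $y^w$, and $s=w$. The same argument applies to $E_iC$. This proves (1).

Assertion (2) follows from \eqref{Eq: nilHecke} and $\mathsf e_t=y^t$. Since $\Theta$ is exact, we obtain
$$\Theta(P/xP)\cong q^{1-w}P'/y^wP'=q^{1-w}P'/\soc P',$$
which gives (3).
\end{proof}

\section{Rouquier blocks and zigzag Schur algebras} \label{Sec: Rouquier}

Fix $w\ge2$, and consider an abacus with runners $0,\ldots,e-1$. For a permutation $\pi$ of $\{0,\ldots,e-1\}$, let $H_\pi$ be the block of weight $w$ whose $e$-core has $w+(w-1)\pi(r)$ beads on runner $r$. We call $\pi(r)$ the {\it rank} of runner $r$. For the identity permutation, $H_1$ is a Rouquier block.

Suppose that $\pi(r-1)<\pi(r)$, and let $\pi'$ be obtained from $\pi$ by exchanging these two values. We call $\pi\to\pi'$ a {\it step}. Let $i$ be the residue of the node that is added when a bead moves from runner $r-1$ to runner $r$. Then $H_\pi$ and $H_{\pi'}$ form a $[w:\kappa]$-pair with
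$$\kappa=(w-1)\big(\pi(r)-\pi(r-1)\big).$$
We say that the step {\it crosses $j$} if $\pi(r-1)=j-1$ and $\pi(r)=j$. In this case $\kappa=w-1$. If the step crosses no $j$, then $\kappa\ge 2w-2\ge w$. Set
$$\Des(\pi):=\{1\le j\le e-1\mid \pi^{-1}(j)<\pi^{-1}(j-1)\}.$$
Every $\pi$ can be reached from $1$ by a sequence of steps. Such a sequence crosses each element of $\Des(\pi)$ once, and crosses no other $j$.

For $1\le j\le e-1$, we define a partition $\lambda_\pi(j)$ by modifying the core of $H_\pi$ as follows.
\begin{itemize}
\item If $j\notin\Des(\pi)$, move the last bead on the runner of rank $j-1$ down by $w$ places.
\item If $j\in\Des(\pi)$, move each of the last $w$ beads on the runner of rank $j$ down by one place.
\end{itemize}

\begin{Lem} \label{Lem: abacus}
The partitions $\lambda_\pi(j)$ are $e$-restricted. For each step $\pi\to\pi'$, the bijection $\e_i^{\,\kappa}$ sends $D^{\lambda_\pi(j)}$ to $D^{\lambda_{\pi'}(j)}$. The module $D^{\lambda_\pi(j)}$ is exceptional if and only if the step crosses $j$.
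\end{Lem}

\begin{proof}
Suppose that the step crosses $j$, and that runner $r-1$ of $H_\pi$ carries $t$ beads. The core which labels $C$ has $t-1$ beads on runner $r-1$ and $t+w$ beads on runner $r$. Removing its highest removable $i$-node gives $\lambda_\pi(j)$, and removing the $w$ highest gives $\lambda_{\pi'}(j)$. This proves the assertions for such a step. In particular, $\lambda_1(j)$ is $e$-restricted.

Suppose that the step does not cross $j$. The bead numbers of any two runners differ by at least $1$, and they differ by at least $w$ unless the ranks are consecutive. Hence, in $\lambda_\pi(j)$, every bead on runner $r-1$ has a bead immediately to its right. Thus $\lambda_\pi(j)$ has no addable $i$-node, and removing its $\kappa$ removable $i$-nodes exchanges the two runners. The lemma follows by induction on the number of steps.
\end{proof}

We now recall the structure of $H_1$. Take a path graph with a vertex set $J$ of size $e-1$, and write $l\sim j$ for adjacent vertices. The {\it zigzag algebra} $Z$ has a $\Z$-basis consisting of
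\begin{itemize}
\item orthogonal idempotents $1_j$ $(j\in J)$, of degree $0$,
\item elements $z_{lj}\in 1_lZ1_j$ $(l\sim j)$, of degree $1$,
\item elements $c_j\in1_jZ1_j$ $(j\in J)$, of degree $2$.
\end{itemize}
We have $z_{jl}z_{lj}=c_j$, and all other products of two basis elements of positive degree vanish. Regard $Z$ as a superalgebra through the parity of the degree.

Fix $n\ge w$, and let $E_{rs}$ be the matrix units of $M_n(Z)$. The {\it Turner double} $T$ is a graded $\Z$-subalgebra of $(M_n(Z)^{\otimes w})^{\mathfrak S_w}$ with the following basis \cite{EK17, KM20}. Take a multiset of $w$ basis elements of $M_n(Z)$ in which no odd element is repeated. Form the signed orbit sum of their tensor product, and multiply it by the product of the factorials of the multiplicities of the elements $c_jE_{rs}$. Equivalently, $T$ is spanned by the shuffle products of tensor powers of the $1_jE_{rs}$ with elements of the form $z_{lj}E_{rs}$ and $c_jE_{rs}$.

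\begin{Thm}[\cite{EK18}] \label{Thm: EK}
The $\Z$-algebras $H_1$ and $T$ are graded Morita equivalent.
\end{Thm}

The algebra $T$ is non-negatively graded. Let $V_j$ $(j\in J)$ be copies of $V$. Over $\kk$, the modules for the degree zero part $T_0$ are the polynomial modules of total degree $w$ for $\prod_j GL(V_j)$. Hence the irreducible $T$-modules are
$$L_\kk(\sigma):=\bigotimes_{j\in J}L(\sigma^{(j)}),$$
where $\sigma=(\sigma^{(j)})_{j\in J}$ is a multipartition of $w$. We place them in degree $0$. Set
$$a^1_{\sigma\tau}:=\prod_{j\in J}[\Delta(\sigma^{(j)}):L(\tau^{(j)})],$$
so that $[L_\Q(\sigma)]=\sum_\tau a^1_{\sigma\tau}[L_\kk(\tau)]$. For a partition $\lambda$ of $w$, let $\lambda[j]$ be the multipartition whose only non-empty component is $\lambda$, in position $j$.

\begin{Lem} \label{Lem: normalization}
After an overall shift, the equivalence of Theorem \ref{Thm: EK} matches the modules $L_\kk(\sigma)$ with the self-dual irreducible $H_1$-modules, for every field $\kk$. The resulting bijection between multipartitions and $e$-restricted partitions does not depend on $\kk$.
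\end{Lem}

\begin{proof}
We first work over $\Q$. The graded Cartan matrix of $H_1$, taken with respect to the self-dual irreducible modules, is symmetric. For weight idempotents $\xi,\xi'\in T_0$, transposing the basis of $T$ shows that $\xi T\xi'$ and $\xi'T\xi$ have the same graded dimension. The projective cover of $L_\Q(\sigma)$ occurs $\dim\xi L_\Q(\sigma)$ times in $T\xi$, and the characters of the $L_\Q(\sigma)$ are linearly independent. Hence the graded Cartan matrix of $T$ is also symmetric.

Suppose that $q^{s(\sigma)}L_\Q(\sigma)$ corresponds to a self-dual module. The $(\sigma,\tau)$-entries of the two Cartan matrices differ by the factor $q^{s(\sigma)-s(\tau)}$. Since both matrices are symmetric and $H_1$ is a block, $s$ is constant. We normalize it to be $0$.

Now $L_\kk(\sigma)$ occurs once in the reduction of $L_\Q(\sigma)$, in degree $0$. The invariance of the adjustment matrix under $q\mapsto q^{-1}$ shows that $L_\kk(\sigma)$ corresponds to a self-dual module. Finally, the adjustment matrix is unitriangular in both labellings. A unitriangular matrix has only one transversal of nonzero entries, which proves the last assertion.
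\end{proof}

We identify $T$-modules with $H_1$-modules from here on. For $j\in J$, set
$$P(j):=T\,(1_jE_{11})^{\otimes w},\qquad U_j:=\bigoplus_{l\sim j}V_l .$$
Let $x_j\in\End(P(j))$ be right multiplication by $\sum_{t=1}^{w}(1_jE_{11})^{\otimes (t-1)}\otimes c_jE_{11}\otimes(1_jE_{11})^{\otimes (w-t)}$. It acts as a derivation of the shuffle product, which sends $1_jE_{r1}$ to $c_jE_{r1}$ and annihilates $z_{lj}E_{r1}$ and $c_jE_{r1}$. The basis of $T$ therefore gives an isomorphism of graded $T_0$-modules
\begin{equation} \label{Eq: P(j)}
P(j)\cong\bigoplus_{m=0}^w q^{w-m}\,M^m(V_j)\otimes{\textstyle\bigwedge^{w-m}}U_j,\qquad x_j=\omega\otimes1 .
\end{equation}
The degree zero part of $P(j)$ is $\Gamma^wV_j$, so $P(j)$ is the projective cover of $L_\kk((w)[j])$.

\begin{Lem} \label{Lem: labels}
The modules $D^{\lambda_1(j)}$ $(1\le j\le e-1)$ are, in some order, the modules $L((w)[l])$ $(l\in J)$.
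\end{Lem}

\begin{proof}
Write $D^{\lambda_1(j)}=L(\sigma)$, and consider the step from $1$ which crosses $j$. Let $\tau\ne\sigma$. Then $F_iL_\Q(\tau)=0$, so $F_i$ annihilates every composition factor of the reduction of $L_\Q(\tau)$. Hence $a^1_{\tau\sigma}=0$ in every characteristic.

Suppose that some component $\lambda$ of $\sigma$ has $s\ge2$ rows. Let $\nu$ be obtained from $\lambda$ by moving the last node of row $s$ to row $1$, and choose a prime dividing $\lambda_1-\lambda_s+s$. The old and new nodes have the same residue modulo this prime. In that characteristic, $[\Delta(\nu):L(\lambda)]\ne0$ by the one-node case of the Carter-Payne theorem \cite{CP80}. This is a contradiction, so $\sigma^{(l)}=(w_l)$ for some integers $w_l\ge0$.

Let $\xi$ be the shuffle product of the elements $(1_lE_{11})^{\otimes w_l}$. The projective cover of $L_\Q(\sigma)$ is $T\xi$. Counting the basis elements that involve only the $1_lE_{11}$ and $c_lE_{11}$, we get
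$$\dim\xi T\xi\ge\prod_{l\in J}(w_l+1).$$
By Lemma \ref{Lem: exceptional} (1), the left-hand side is $w+1$. Thus only one $w_l$ is nonzero. The lemma follows because the $e-1$ partitions $\lambda_1(j)$ are distinct.
\end{proof}

We number the vertices in $J$ by $1,\ldots,e-1$ so that $D^{\lambda_1(j)}=L((w)[j])$. The symbol $\sim$ continues to denote adjacency in the graph.

\section{Irreducible $H_\pi$-modules and graded adjustment matrices} \label{Sec: main}

Choose a sequence of steps from $1$ to $\pi$. Let $L^\pi_\kk(\sigma)$ be the image of $L_\kk(\sigma)$ under the composite of the bijections $\e_i^{\,\kappa}$. This is the action of the Weyl group on the crystal, so it does not depend on the sequence. The partition which labels $L^\pi_\kk(\sigma)$ does not depend on $\kk$. By Lemma \ref{Lem: abacus},
$$L^\pi((w)[j])=D^{\lambda_\pi(j)},$$
and this is the exceptional module for any step from $\pi$ which crosses $j$. Let $\Phi_\pi$ be the composite of the functors $\Theta$ along the chosen sequence.

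\begin{Lem} \label{Lem: transport}
If $j\notin\Des(\pi)$, then $\Phi_\pi P(j)$ is the projective cover of $L^\pi((w)[j])$, and $\Phi_\pi(x_j)\ne0$.
\end{Lem}

\begin{proof}
Let $l\ne j$. By \eqref{Eq: P(j)}, the only possible composition factor of $P(j)$ of the form $L(\lambda[l])$ is $\bigwedge^wV_l$. Since $w\ge2$, the module $L((w)[l])$ does not occur in $P(j)$. As no step crosses $j$, no composition factor becomes exceptional along the sequence. By \eqref{Eq: nonexceptional}, the exact functor $\Phi_\pi$ sends each composition factor $L(\tau)$ to $L^\pi(\tau)$. In particular, $\Phi_\pi(x_j)\neq0$, and the projective module $\Phi_\pi P(j)$ maps onto $L^\pi((w)[j])$.

It remains to check that the head stays irreducible at each step. Let $M$ be a module with no exceptional composition factor. Every irreducible quotient of $\Theta M$ is a shift of $\Theta D$ for some non-exceptional $D$. Up to shifts, Proposition \ref{Prop: CR} (2) gives
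$$\Hom(\Theta M,\Theta D)\cong\Hom(M,F_i^{(\kappa)}\Theta D)\cong\Hom(M,D).$$
Thus $\Theta M$ has an irreducible head whenever $M$ does.
\end{proof}

For $1\le j\le e-1$ and a multipartition $\tau$ of $w$, define
\begin{equation} \label{Eq: gamma}
\gamma_{j\tau}(q):=\sum_{m=1}^w\sum_{b=1}^m q^{2b-m-1}\,\Big[\,Y^{m,b}(V_j)\otimes{\textstyle\bigwedge^{w-m}}U_j:L_\kk(\tau)\Big],
\end{equation}
where the brackets denote ungraded composition multiplicities for $\prod_l GL(V_l)$. Each module in \eqref{Eq: gamma} has positive degree in $V_j$, and $Y^{m,b}$ has no nonzero vector of weight $(m,0,\ldots,0)$. Hence
\begin{equation} \label{Eq: vanishing}
\gamma_{j,(w)[l]}(q)=0\qquad\text{for all } j,l .
\end{equation}
By \eqref{Eq: excess} and \eqref{Eq: P(j)}, we have
\begin{equation} \label{Eq: difference}
[P_\kk(j)/x_jP_\kk(j)]-[P_\Q(j)/x_jP_\Q(j)]=q^{w+1}\sum_\tau\gamma_{j\tau}(q)[L_\kk(\tau)].
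\end{equation}

We can now compute the graded adjustment matrix of $H_\pi$.

\begin{Thm} \label{Thm: main}
Let $e\ge2$ and $w\ge2$, and let $\kk$ be any field. Write
$$[L^\pi_\Q(\sigma)]=\sum_\tau a^\pi_{\sigma\tau}(q)[L^\pi_\kk(\tau)].$$
Then
$$a^\pi_{\sigma\tau}(q)=\begin{cases}
\delta_{\sigma\tau}+\gamma_{j\tau}(q) & \text{if $\sigma=(w)[j]$ with $j\in\Des(\pi)$},\\[2pt]
\prod_{l}\,[\Delta(\sigma^{(l)}):L(\tau^{(l)})] & \text{otherwise.}
\end{cases}$$
\end{Thm}

\begin{proof}
For $\pi=1$, this is Lemma \ref{Lem: normalization}. Assume that the formula holds for $\pi$, and consider a step $\pi\to\pi'$ with functor $\Theta$.

Suppose first that $L^\pi(\sigma)$ is not exceptional. Then $F_i$ annihilates $L^\pi_\Q(\sigma)$, and hence every composition factor of its reduction. Applying $\Theta$ and using \eqref{Eq: nonexceptional}, we get $a^{\pi'}_{\sigma\tau}(q)=a^\pi_{\sigma\tau}(q)$ for all $\tau$. The asserted formulas for this row are also the same for $\pi$ and $\pi'$.

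In the remaining case, the step crosses some $j$, and $\sigma=(w)[j]$. We use the notation of Lemma \ref{Lem: exceptional}, in which $D'=L^{\pi'}(\sigma)$. By Lemma \ref{Lem: transport}, $P\cong\Phi_\pi P(j)$. The degree $2$ part of $\End(P)$ is one-dimensional, so $\Phi_\pi(x_j)$ is a nonzero multiple of $x$. Thus
$$P/xP\cong\Phi_\pi\big(P(j)/x_jP(j)\big),$$
both over $\kk$ and over $\Q$. The class $[P']$ does not depend on the field, because $C$ is a Specht module. Lemma \ref{Lem: exceptional} (3) and \eqref{Eq: difference} give
\begin{align*}
[D'_\Q]-[D'_\kk]&=q^{-w-1}\,\Theta\Phi_\pi\Big([P_\kk(j)/x_jP_\kk(j)]-[P_\Q(j)/x_jP_\Q(j)]\Big)\\
&=\sum_\tau\gamma_{j\tau}(q)\,[\Theta\Phi_\pi L_\kk(\tau)].
\end{align*}
By \eqref{Eq: vanishing}, no $\tau$ that contributes to this sum labels an exceptional module at any step. Therefore $\Theta\Phi_\pi L_\kk(\tau)\cong L^{\pi'}_\kk(\tau)$, and the formula holds for $\pi'$.
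\end{proof}

\begin{Thm} \label{Thm: negative}
Let $p>0$ and $\pi\ne1$, and let $j\in\Des(\pi)$.
\begin{enumerate}
\item The module $D^{\lambda_\pi(j)}_\Q$ remains irreducible modulo $p$ if and only if $w\le 2p-2$.
\item If $w\le2p-1$, then all graded decomposition numbers of $H_\pi$ are polynomials in $q$.
\item If $w\ge2p$, then the lowest power of $q$ in the graded decomposition matrix of $H_\pi$ is $q^{2p-1-w}$. It occurs with coefficient $1$ in the graded multiplicity of $L^\pi_\kk(\theta(w)[j])$ in $S^{\lambda_\pi(j)}$.
\end{enumerate}
In particular, for every prime $p$, the graded decomposition numbers of symmetric groups in characteristic $p$ have terms of arbitrarily negative degree.
\end{Thm}

\begin{proof}
By Lemma \ref{Lem: kernel} (1), $Y^{m,b}=0$ unless $p\le b\le m+1-p$. Hence all $\gamma_{j\tau}(q)$ vanish when $w\le2p-2$.

Let $w\ge2p-1$. Every nonzero term of \eqref{Eq: gamma} has exponent $2b-m-1\ge2p-1-w$, with equality only for $(m,b)=(w,p)$. By Lemma \ref{Lem: kernel} (2), the coefficient of $q^{2p-1-w}$ in $\gamma_{j\tau}(q)$ is $1$ for $\tau=\theta(w)[j]$, and $0$ for all other $\tau$. The three assertions now follow from Theorem \ref{Thm: main} and \eqref{Eq: factorization}. For symmetric groups, take $e=p$.
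\end{proof}

\begin{Exa}
Let $e=p=3$ and $w=6$, and let $\pi$ reverse the three runners. Then $\Des(\pi)=\{1,2\}$, and $H_\pi$ is the block of $\kk\mathfrak S_{83}$ with core $(13,11,9,7,5,4^2,3^2,2^2,1^2)$. We have
$$\lambda:=\lambda_\pi(2)=(16,14,12,10,8,6,5,3^2,2^2,1^2).$$
The nonzero modules $Y^{m,b}$ with $m\le6$ are $Y^{5,3}\cong L(2,2,1)$ and $Y^{6,3}=Y^{6,4}\cong L(2,2,2)$. Thus
$$[D^\lambda_\Q]=[D^\lambda_\kk]+\big[L^\pi_\kk\big((1),(2,2,1)\big)\big]+(q+q^{-1})\big[L^\pi_\kk\big(\varnothing,(2,2,2)\big)\big],$$
and the Specht module $S^\lambda$ has a composition factor with shift $q^{-1}$.
\end{Exa}

\section{Irreducible modules and self-extensions in characteristic $2$} \label{Sec: ext}

In this section we forget the gradings. We keep the notation of Lemma \ref{Lem: exceptional}.

\begin{Prop} \label{Prop: ext}
For any $[w:w-1]$-pair with $w\ge2$, the space $\Ext^1(D',D')$ has dimension at most $1$. It is nonzero if and only if $x$ has no Jordan block of size $1$ on $P$.
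\end{Prop}

\begin{proof}
The radical of $\End(P')$ is generated by $y$, which gives the bound on the dimension. Since $P'$ is projective, we have
$$[y^tP':D']=\dim y^t\End(P')=w+1-t\qquad(0\le t\le w+1).$$
The module $P'$ is both the projective cover and the injective hull of $D'$. A non-split self-extension of $D'$ is therefore the image of an endomorphism of $P'$, and it must be isomorphic to $y^{w-1}P'$. Conversely, $y^{w-1}P'$ has an irreducible head and contains $D'$ twice. Hence $\Ext^1(D',D')\ne0$ if and only if
$$\dim y^{w-1}P'=2\dim D'=2\dim y^wP'.$$
This equality holds if and only if $y$ has no Jordan block of size $w$ on $P'$.

Set $A:=\kk[x]/(x^{w+1})$. By Lemma \ref{Lem: exceptional} (2), a Jordan block $B=\kk[y]/(y^s)$ of $P'$ contributes the direct summand $B[x]/(g)$ to the $A$-module $\Theta P$. We have $(x+y)g=x^{w+1}$ in $B[x]$, so there is an exact sequence of $A$-modules
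$$0\longrightarrow B\overset{g}\longrightarrow A\otimes B\longrightarrow B[x]/(g)\longrightarrow0,$$
where $x$ acts on $B$ as $-y$. The middle term is free. Thus $B[x]/(g)$ is the direct sum of a free $A$-module and $\kk[x]/(x^{w+1-s})$. It follows that $y$ has a block of size $w$ on $P'$ if and only if $x$ has a block of size $1$ on $\Theta P$.

Blocks of size $1$ are detected by the subquotient $\ker x/(\ker x\cap\operatorname{im}x)$. Since $\Theta$ is exact and annihilates no nonzero $H_\beta$-module, they occur on $\Theta P$ if and only if they occur on $P$.
\end{proof}

For a step from $H_1$ with $e\ge3$, the summand $\bigwedge^wU_j$ of \eqref{Eq: P(j)} supplies blocks of size $1$, in agreement with \cite{BSW26}. For $e=2$, this summand vanishes. In the following theorem, we use James's labelling by $2$-regular partitions.

\begin{Thm} \label{Thm: ext}
Let $p=2$ and $w\ge2$, and set $N:=w(w+1)/2+1$. For $\lambda=(w+1,w-1,w-2,\ldots,1)$, we have
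$$\dim\Ext^1_{\kk\mathfrak S_N}(D^\lambda,D^\lambda)=\begin{cases}0&\text{if } 4\mid w,\\ 1&\text{otherwise.}\end{cases}$$
\end{Thm}

\begin{proof}
Take $e=2$, and consider the only step from $H_1$. The module $C$ is the Specht module of the staircase $(w+1,w,\ldots,1)$, and $\e_i^{\,w+1}C$ is that of $(w,w-1,\ldots,1)$. Hence $D'$ is the head of the module induced from $S^{(w,w-1,\ldots,1)}$, which is $D^\lambda$.

By Lemma \ref{Lem: labels} and \eqref{Eq: P(j)}, the Morita equivalence takes $P$ to $M^w$, and $x$ to a nonzero multiple of $\omega$. It preserves the non-vanishing of $\ker x/(\ker x\cap\operatorname{im}x)$. The theorem now follows from Proposition \ref{Prop: ext} and Lemma \ref{Lem: size one}.
\end{proof}

When $w$ is even and $\kk$ is algebraically closed, $D^\lambda$ is induced from the alternating group $\mathfrak A_N$ by Benson's criterion \cite{Be88}, so the obvious self-extension $D^\lambda\otimes\kk[\mathfrak S_N/\mathfrak A_N]$ splits. The self-extensions given by Theorem \ref{Thm: ext} for $w\equiv2\pmod4$ are therefore not of this form.

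\end{document}
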